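\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\GSp{{\rm GSp}}\def\Sp{{\rm Sp}}\def\SO{{\rm SO}}
\def\As{{\rm As}\,}\def\Gal{{\rm Gal}}\def\Ind{{\rm Ind}}\def\tr{{\rm tr}}\def\Re{{\rm Re}\,}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\A{\mathbb A}
\def\cO{\mathcal O}\def\cS{\mathfrak S}\def\cW{\mathscr W}
\def\bE{{\bf E}}\def\bF{{\bf F}}\def\ba{{\bf a}}\def\bn{{\bf n}}\def\x{\times}

\title{Asai gamma factors for $\GL_2$ from positivity at the central point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
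\maketitle

\begin{abstract}
Chen, Cheng, and Ishikawa identified the Asai and twisted Asai gamma factors of $\GL_2$ defined by zeta integrals with those of Weil-Deligne representations. We give a short proof of both identities that computes no ramified gamma factor. The quadratic extension is placed at two places of a number field, and the problem reduces to the positivity of one integral at $s=1/2$. We also recover the equality of the Asai $L$-factors and the archimedean test vectors.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $F$ be a local field of characteristic zero, $\psi$ a non-trivial additive character of $F$, and $E$ a quadratic semisimple $F$-algebra. Choose $\xi\in E^\x$ of trace zero. Write $\omega_{E/F}$ for the quadratic character attached to $E$, and $\lambda_{E/F}(\psi)=\varepsilon(1/2,\omega_{E/F},\psi)$ for the Langlands constant.

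Let $\pi$ and $\tau$ be irreducible generic representations of $\GL_2(E)$ and $\GL_n(F)$, where $n=1$ or $2$. Denote their parameters by $\phi_\pi,\phi_\tau$ and their central characters by $\omega_\pi,\omega_\tau$, and put $\omega=\omega_\pi|_{F^\x}\cdot\omega_\tau$. Let $\As\phi_\pi$ be the tensor induction of $\phi_\pi$ from $E$ to $F$. The local factors of $\As\phi_\pi\otimes\phi_\tau$ carry the subscript $\Gal$. Those defined by zeta integrals, recalled in \S\,\ref{SS:zeta}, carry the subscript RS if $n=1$ and PSR if $n=2$. We reprove the two main theorems of \cite{CCI}.

\begin{thma}
If $n=1$, then
\begin{align*}
L_{\rm RS}(s,\As\pi\otimes\tau)&=L_\Gal(s,\As\pi\otimes\tau),\\
\varepsilon_{\rm RS}(s,\As\pi\otimes\tau,\psi,\xi)&=\omega_\pi(\xi)\omega_\tau(\xi^2)|\xi^2|_F^{s-1/2}\lambda_{E/F}(\psi)^{-1}\varepsilon_\Gal(s,\As\pi\otimes\tau,\psi).
\end{align*}
For $E/F=\C/\R$ this holds in the precise form of Theorem \ref{T:arch}.
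\end{thma}

\begin{thmb}
If $n=2$ and $\tau$ is a subquotient of a principal series representation, then
$$\gamma_{\rm PSR}(s,\As\pi\otimes\tau,\psi,\xi)=\omega(4\xi^2)^{-1}|4\xi^2|_F^{1-2s}\omega_{E/F}(-1)\,\gamma_\Gal(s,\As\pi\otimes\tau,\psi).$$
\end{thmb}

For $E=F\x F$ these are older results of Jacquet, Henniart, and Ikeda. We take that case as known, as does \cite{CCI}. The issue is the case where $E$ is a field.

One argument handles the gamma factors in both theorems. We choose a quadratic extension of number fields that equals $E/F$ at \emph{two} places and is split or unramified at all others. By the global functional equation, the errors in the desired identity at the two places have product $1$. The data at the two places can be varied independently. At the second place we take the trivial principal series, spherical vectors, and $s=1/2$. The two sides of the local functional equation are then the same positive integral, so the error there is $1$. Hence so is the error at the first place.

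\begin{rmk}\noindent
\begin{itemize}
\item[(1)] In \cite{CCI}, principal series are treated by three separate computations: one for $p$-adic fields, one for $\C/\R$, and one with intertwining operators on $\GSp_6$. Supercuspidal representations are treated with the Asai transfer \cite{Kri03}, and the $p$-adic $L$-factors are quoted from work of Anandavardhanan-Rajan, Henniart, and Matringe. None of this is used here. We do not revisit the applications in \cite[Theorems C and D]{CCI}.
\item[(2)] The closest earlier arguments are those of Beuzart-Plessis \cite{BP21} for $\GL_m$ and of Chen \cite{Che21} for cubic algebras. From them we take the plan of globalizing a dense set of tempered representations and then continuing analytically. Both use limit multiplicities and the Langlands-Shahidi method. Both also need a local calculation for ramified $E/F$, which \cite{Che21} takes from \cite{CCI}. Here Hecke characters give the density, and positivity at the second place replaces the calculation.
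\item[(3)] For $n=1$ and principal series of $\GL_m$, Wang \cite{Wan26} gives a local proof through open orbit integrals. Jo and Yadav \cite{JY26} write the archimedean $L$-factor of $\GL_m$ as a finite sum of zeta integrals.
\end{itemize}
\end{rmk}

\begin{rmk}
Several other ingredients are borrowed. The continuation across a tube domain is the device of \cite[\S\,4.4]{CCI}, which follows \cite{Ike89}. Globalizing a local parameter goes back to Deligne \cite{Del73}. Repeating a local field at several places, treating induced parameters before primitive ones, and recovering $L$-factors by separating poles are all familiar techniques.
\end{rmk}

\subsection{Structure of the article}
In \S\,\ref{S:2} we define the integrals, prove their convergence in families, and establish the positivity. The gamma factors are compared in \S\,\ref{S:3}, which proves Theorem B. Theorem A is completed in \S\,\ref{S:4} for non-archimedean $F$ and in \S\,\ref{S:5} for $F=\R$.

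\subsection{Notation}
Put $\bn(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\ba(y)=\left(\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right)$, and let $U$ be the group of all $\bn(x)$. We write $|\cdot|=|\cdot|_F$, $\psi^a(x)=\psi(ax)$, $\psi_E=\psi\circ\tr_{E/F}$, and $\psi_\xi(x)=\psi_E(\xi x)$. We call $\psi$ \emph{standard} if it has conductor $\cO_F$, or if $F=\R$ and $\psi(x)=e^{2\pi ix}$. Local factors are those of \cite{Tat79}, and $\zeta_F(s)=L(s,1)$. Schwartz spaces are denoted by $\cS$, Whittaker models by $\cW$, right translation by $\rho$, and normalized principal series by $\Ind(\mu,\nu)$. Archimedean representations of $\GL_2$ are Casselman-Wallach representations.

\section{Asai and twisted Asai zeta integrals}\label{S:2}

\subsection{Local factors via zeta integrals}\label{SS:zeta}
Suppose $n=1$. By definition, twisting by $\tau$ means twisting $\pi$ by an extension of $\tau$ to $E^\x$, so we assume $\tau=1$. A \emph{datum} is a pair $W\in\cW(\pi,\psi_\xi)$, $\Phi\in\cS(F^2)$. Put $\widehat\Phi(x,y)=\int\Phi(u,v)\psi(uy-vx)\,du\,dv$, with self-dual measures, and
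\begin{align*}
Z(s)&=\int_{U(F)\backslash\GL_2(F)}W(g)\Phi((0,1)g)|\det g|^s\,dg,\\
Z^\vee(s)&=\int_{U(F)\backslash\GL_2(F)}W(g)\omega(\det g)^{-1}\widehat\Phi((0,1)g)|\det g|^{1-s}\,dg.
\end{align*}

Suppose $n=2$. Let $G$ be the group of pairs in $\GL_2(E)\x\GL_2(F)$ with equal determinants, and $U_0$ the group of $(\bn(x),\bn(y))$ with $\tr_{E/F}(x)+y=0$. The group $G$ acts on the right on $V=E^2\oplus F^2$ by similitudes of the form $\tr_{E/F}(x_1y_2-x_2y_1)+(x_1'y_2'-x_2'y_1')$. Take the symplectic basis $e_1,e_2,e_3,e_1^*,e_2^*,e_3^*$ given by
$$e_1=(1,0),\ e_2=(\xi,0),\ e_1^*=(0,\tfrac12),\ e_2^*=(0,\tfrac1{2\xi})\ \text{ in }E^2,\qquad e_3=(1,0),\ e_3^*=(0,1)\ \text{ in }F^2.$$
It defines an embedding $\iota:G\to\GSp_6(F)$. Let $\eta\in\Sp_6(F)$ have the rows $-e_1^*,\ e_2,\ e_3,\ e_1+e_3,\ e_2^*,\ e_3^*-e_1^*$. These are the $\iota_\xi$ and $\eta$ of \cite[\S\,4.3]{CCI}.

Let $I(\omega,s)$ be the space of smooth functions on $\GSp_6(F)$ satisfying
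$$f\left(\begin{pmatrix}A&*\\0&t\,{}^t\!A^{-1}\end{pmatrix}g\right)=\omega(t^{-2}\det A)\,|t|^{-3s-3/2}|\det A|^{2s+1}f(g).$$
A family $f^{(s)}\in I(\omega,s)$ is \emph{flat} if its restriction to the standard maximal compact subgroup is finite under that subgroup and independent of $s$. A \emph{section} is a right translate of a flat family. Let $J$ be the $3\x3$ anti-diagonal permutation matrix, let $w=\left(\begin{smallmatrix}0&-J\\J&0\end{smallmatrix}\right)$, and put
$$M^*f^{(s)}(g)=\gamma(2s-2,\omega,\psi)\gamma(4s-3,\omega^2,\psi)\int_{{\rm Sym}_3(F)}f^{(s)}\left(w^{-1}\begin{pmatrix}1&X\\0&1\end{pmatrix}g\right)dX,$$
with the self-dual measure in each coordinate. This is meromorphic in $s$. It lies in $I(\omega^{-1},1-s)\otimes(\omega^{-1}\circ{\rm sim})$, where ${\rm sim}$ is the similitude character. A \emph{datum} is a section $f^{(s)}$ together with $W=W_1\otimes W_2\in\cW(\pi,\psi_E)\otimes\cW(\tau,\psi)$. Put
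$$Z(s)=\int_{F^\x U_0\backslash G}f^{(s)}(\eta\iota(g))W(g)\,dg,\qquad Z^\vee(s)=\int_{F^\x U_0\backslash G}M^*f^{(s)}(\eta\iota(g))W(g)\,dg.$$

In both cases set $\gamma_0(s)=c(s)\gamma_\Gal(s,\As\pi\otimes\tau,\psi)$, where
$$c(s)=\begin{cases}\omega_\pi(\xi)|\xi^2|^{s-1/2}\lambda_{E/F}(\psi)^{-1}&\text{if }n=1,\\ \omega(4\xi^2)^{-1}|4\xi^2|^{1-2s}\omega_{E/F}(-1)&\text{if }n=2.\end{cases}$$
Our goal is the identity
\begin{equation}\label{FE}
Z^\vee(s)=\gamma_0(s)Z(s).\tag{FE}
\end{equation}

We use the following local results.
\begin{itemize}
\item[(L1)] Exclude the case $n=1$, $E/F=\C/\R$. Then the integrals continue meromorphically and are not all zero. For $K$-finite data, $Z^\vee=\gamma Z$ with $\gamma$ independent of the datum. This defines $\gamma_{\rm RS}$ and $\gamma_{\rm PSR}$ \cite{Jac72,F93,Kab04,PSR87,Ike89}. For $n=1$ and $F$ non-archimedean with residue field of order $q$, the $Z(s)$ span a fractional ideal of $\C[q^{\pm s}]$. Its generator of the form $P(q^{-s})^{-1}$ with $P(0)=1$ is $L_{\rm RS}$, and $\varepsilon_{\rm RS}=\gamma_{\rm RS}L_{\rm RS}(s,\As\pi)/L_{\rm RS}(1-s,\As\pi^\vee)$.
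\item[(L2)] Theorems A and B hold for $E=F\x F$. See \cite{Jac72,Jac09,Hen00} and \cite[Theorem 3]{Ike89}.
\item[(L3)] Suppose $F$ has odd residue characteristic, $E/F$, $\pi$, and $\tau$ are unramified, $\psi$ is standard, and $\xi$ is a unit. For the normalized spherical datum, $Z(s)=L_\Gal(s,\As\pi\otimes\tau)$ and $Z^\vee(s)=L_\Gal(1-s,\As\pi^\vee\otimes\tau^\vee)$. For $n=2$ the spherical section is here multiplied by $L(2s+1,\omega)L(4s,\omega^2)$ \cite{F88,PSR87}. In particular, this datum satisfies \eqref{FE}.
\end{itemize}

Twisting $\pi$ by $|\det|_E^{t_1}$ and $\tau$ by $|\det|^{t_2}$ shifts $s$ by $2t_1+t_2$ on both sides of \eqref{FE}. The choices of $\psi$ and $\xi$ are equally harmless.

\begin{lm}\label{L:scale}
The data for two choices of $(\psi,\xi)$ correspond bijectively, in such a way that $Z$ changes by an entire function without zeros and $Z^\vee/Z$ changes by the same factor as $\gamma_0$.
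\end{lm}

\begin{proof}
For $a\in F^\x$ put $\kappa=\omega(a)|a|^{2s-1}$. We have $\det\As\phi_\pi=\omega_\pi^2|_{F^\x}\,\omega_{E/F}$ and $\lambda_{E/F}(\psi^a)=\omega_{E/F}(a)\lambda_{E/F}(\psi)$. Hence $\psi\mapsto\psi^a$ multiplies $\gamma_0$ by $\kappa^{2n}$. The change $\xi\mapsto a\xi$ multiplies it by $\kappa$ if $n=1$ and by $\kappa^{-2}$ if $n=2$.

Let $n=1$. For either change, replace $W$ by $W(\ba(a)\,\cdot)$. This multiplies $Z$ by $|a|^{1-s}$ and $Z^\vee$ by $\omega(a)|a|^s$. Changing $\psi$ also replaces $\widehat\Phi$ by $|a|\widehat\Phi(a\,\cdot)$, which multiplies $Z^\vee$ by a further $\kappa$.

Let $n=2$. Changing $\xi$ conjugates $\iota$ by $m={\rm diag}(1,a,1,1,a^{-1},1)$, which commutes with $\eta$. After replacing $f$ by $\rho(m)f$, the integrals $Z$ and $Z^\vee$ are multiplied by $\omega(a)|a|^{2s+1}$ and $\omega(a)^{-1}|a|^{3-2s}$. Changing $\psi$ multiplies $M^*$ by $\kappa^3$. It also requires the left translation of $W$ by $(\ba(a),\ba(a))$. Under this element $f(\eta\iota(\cdot))$ and $M^*f(\eta\iota(\cdot))$ transform by $|a|^{s+1/2}$ and $\omega(a)^{-1}|a|^{3/2-s}$, so we get one more factor $\kappa$.
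\end{proof}

\subsection{Families and convergence}\label{SS:fam}
From now on $E$ is a field. Let $\mu,\nu$ be characters of $k^\x$, where $k=E$ or $F$, and let $\psi'$ be an additive character of $k$. Let $r$ be the Weil representation of $\GL_2(k)$ on $\cS(k^2)$ attached to $\psi'$ and the form $zw$, with $r(\ba(y))\Psi(z,w)=\Psi(yz,w)$. Put
\begin{equation}\label{E:W}
W_\Psi(g)=\mu(\det g)|\det g|_k^{1/2}\int_{k^\x}(r(g)\Psi)(t,t^{-1})\,\mu\nu^{-1}(t)\,d^\x t.
\end{equation}
These functions include the Whittaker model of the generic subquotient of $\Ind(\mu,\nu)$, and they form exactly that model when $\Ind(\mu,\nu)$ is irreducible. For archimedean $k$, the $K$-finite ones come from polynomials times the Gaussian attached to $\psi'$. See \cite[\S\S\,3, 5, 6]{JL70} and \cite[\S\,7]{Jac09}.

A \emph{family} consists of representations
$$\pi_u=\Ind(\mu_1|\cdot|_E^{u_1},\nu_1|\cdot|_E^{-u_1})\ \text{ or }\ \pi_u=\pi_0,\qquad\text{and, if }n=2,\quad\tau_u=\Ind(\mu_2|\cdot|^{u_2},\nu_2|\cdot|^{-u_2}).$$
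Here the characters $\mu_j,\nu_j$ are unitary, and $\pi_0$ is unitary and supercuspidal. The parameter $u$ consists of those of $u_1,u_2\in\C$ that occur, and a missing one is read as $0$. We fix a datum for the whole family by fixing the functions $\Psi$ in \eqref{E:W}, or a Whittaker function of $\pi_0$. This gives integrals $Z(s,u)$ and $Z^\vee(s,u)$.

Let $L(s,u)$, $\varepsilon(s,u)$, and $\gamma_0(s,u)$ be the factors formed by taking the sum of the two inducing characters as the parameter of a principal series. Let $L^\vee(s,u)$ be the $L$-factor of the dual. Passing to generic subquotients does not alter $\gamma_0$. Indeed, $p$-adic gamma factors ignore the monodromy, and for discrete series of $\GL_2(\R)$ this is the usual consequence of the duplication and reflection formulas. Up to twist, every pair $(\pi,\tau)$ in Theorems A and B is a subquotient of a member of a family.

Put $\|u\|=2|\Re u_1|+|\Re u_2|$ and
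$$D=\{(s,u):\Re s>\|u\|\},\qquad D^\vee=\{(s,u):\Re s<1-\|u\|\}.$$
Let $d(s)\ne0$ be an entire function such that $d(s)M^*f^{(s)}$ is holomorphic. For $n=1$ take $d=1$.

\begin{lm}\label{L:conv}
The integral $Z(s,u)$ converges absolutely and is holomorphic on $D$. The same holds for $d(s)Z^\vee(s,u)$ on $D^\vee$.
\end{lm}

\begin{proof}
The two cases are symmetric, so we treat $Z$. Put $\sigma=\Re s$ and $b_j=|\Re u_j|+\epsilon$, with $\epsilon>0$ small. Formula \eqref{E:W} gives, for each $N$,
$$|W_j(\ba(y)g)|\ll|y|_k^{1/2-b_j}(1+|y|_k)^{-N},$$
locally uniformly in $u$ and $g$. For $\pi_0$ the left side has compact support in $y$.

Let $n=1$, and let $K$ be $\GL_2(\cO_F)$ or $\SO(2)$. Up to a positive constant,
\begin{equation}\label{E:Iw}
Z(s)=\int_K\zeta(s,\rho(k)W)\int_{F^\x}\Phi((0,t)k)\omega(t)|t|^{2s}\,d^\x t\,dk,\qquad \zeta(s,W)=\int_{F^\x}W(\ba(y))|y|^{s-1}d^\x y.
\end{equation}
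Since $|y|_E=|y|^2$ for $y\in F$, this converges for $\sigma>2b_1$.

Let $n=2$. If $F$ is non-archimedean, give $V$ the norm defined by the self-dual lattice $(\cO_E\oplus\mathfrak d_{E/F}^{-1})\oplus\cO_F^2$, where $\mathfrak d_{E/F}$ is the different. If $F=\R$, use the norm whose square is $\tr_{\C/\R}(x_1\bar x_1+x_2\bar x_2)+x_1'^2+x_2'^2$. Let $K'$ be the stabilizer of the norm in $\SL_2(E)\x\SL_2(F)$. It is conjugate to the standard maximal compact subgroup by a diagonal matrix. For $g\in\GSp_6(F)$ let $p(g)\in\bigwedge^3V$ be the wedge of the last three rows, and put
$$f_0^{(s)}(g)=|{\rm sim}(g)|^{3s+3/2}\|p(g)\|^{-2s-1}.$$
As $V$ has an orthonormal symplectic basis, $f_0^{(s)}$ is a right translate of the spherical section of $I(1,s)$. It is right $\iota(K')$-invariant. Since $\omega$ is unitary, $|f^{(s)}|\ll f_0^{(\sigma)}$ locally uniformly in $s$.

Let $T$ be the diagonal subgroup of $G$ and put $n_x=(1,\bn(x))$. For $t=({\rm diag}(a_1,d_1),{\rm diag}(a_2,d_2))\in T$ put $Y_1=|a_1/d_1|_E^{1/2}$ and $Y_2=|a_2/d_2|$. The map $(Y_1,Y_2)$ is a proper homomorphism on $F^\x\backslash T$, and the Iwasawa decomposition gives
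\begin{equation}\label{E:Iw2}
Z(s)=\int_{K'}\int_{F^\x\backslash T}\left(\int_Ff^{(s)}(\eta\iota(n_xtk))\psi(x)\,dx\right)W(tk)\,(Y_1^2Y_2)^{-1}\,dt\,dk.
\end{equation}
As in \cite{PSR87}, we expand
$$p(\eta\iota(n_xt))=(e_1t+a_2e_3+xd_2e_3^*)\wedge e_2^*t\wedge(d_2e_3^*-e_1^*t).$$
There are five non-zero terms. They lie in distinct orthogonal summands of $\bigwedge^3V$ for the decomposition $V=E\oplus E\oplus F\oplus F$. Divide their norms by $|{\rm sim}(t)|^{3/2}Y_1^{-1}Y_2^{-1/2}$. One becomes a constant times $|x|$. The others are independent of $x$ and comparable to $Y_1$, $Y_2$, $\sqrt{Y_1Y_2}$, and $\sqrt{Y_1Y_2}$. Thus, for a constant $C>0$,
\begin{equation}\label{E:f0}
f_0^{(s)}(\eta\iota(n_xt))=(CY_1^2Y_2)^{s+1/2}N(x,h(t))^{-2s-1},\qquad h(t)\asymp\max(Y_1,Y_2).
\end{equation}
Here $N(x,h)=\max(|x|,h)$ if $F$ is non-archimedean, and $N(x,h)=(x^2+h^2)^{1/2}$ if $F=\R$.

The integral of $N(x,h)^{-2\sigma-1}$ over $x$ is $\ll h^{-2\sigma}$. So the integrand on $F^\x\backslash T$ is bounded by a function decreasing rapidly as $Y_1$ or $Y_2$ grows, times
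$$Y_1^{2\sigma-2b_1}Y_2^{\sigma-b_2}\max(Y_1,Y_2)^{-2\sigma}\le Y_1^{\epsilon}\,Y_2^{\sigma-2b_1-b_2-\epsilon}.$$
This is integrable when $\sigma>\|u\|$ and $\epsilon$ is small. All the bounds are locally uniform.
\end{proof}

\subsection{The central point}
The \emph{trivial family} is the principal series family with all $\mu_j,\nu_j$ equal to $1$.

\begin{lm}\label{L:centre}
The trivial family has a datum for which $Z^\vee$ is holomorphic at $(s,u)=(1/2,0)$ and
$$Z^\vee(1/2,0)=\gamma_0(1/2,0)\,Z(1/2,0)\neq0.$$
\end{lm}

\begin{proof}
By Lemma \ref{L:scale} we may take $\psi$ standard. At $u=0$ we have $\As\phi_\pi=1\oplus1\oplus1\oplus\omega_{E/F}$. Hence $\gamma_\Gal(1/2)=\lambda_{E/F}(\psi)^n$. As $\lambda_{E/F}(\psi)^2=\omega_{E/F}(-1)$, we get $\gamma_0(1/2,0)=1$.

The standard spherical Whittaker function of $\Ind(1,1)$ is \eqref{E:W} with $\Psi\geq0$ a characteristic function or a Gaussian. So it is non-negative on the diagonal torus, and positive at $\ba(y)$ for small $y$. Left and right translation by diagonal matrices preserve these properties. They therefore hold for every additive character and for each maximal compact subgroup used below.

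Let $n=1$. Take $W$ spherical, and take $\Phi$ to be the characteristic function of $\cO_F^2$ or $e^{-\pi(x^2+y^2)}$. Then $\widehat\Phi=\Phi$, so $Z^\vee(1/2)=Z(1/2)$. This number is positive by \eqref{E:Iw}.

Let $n=2$. Take the section $f_0^{(s)}$ and the $K'$-fixed $W$. The Gindikin-Karpelevich formula gives
$$M^*f_0^{(s)}=\frac{\zeta_F(3-2s)\zeta_F(4-4s)}{\zeta_F(2s+1)\zeta_F(4s)}\,f_0^{(1-s)},$$
so again $Z^\vee(1/2)=Z(1/2)$. By \eqref{E:Iw2} and \eqref{E:f0}, this number is positive provided that $\int_FN(x,h)^{-2}\psi(x)\,dx$ is non-negative, and positive for small $h$. For $F=\R$ that integral equals $\pi h^{-1}e^{-2\pi h}$. Otherwise $N(x,h)^{-2}$ is a sum, with positive coefficients, of characteristic functions of fractional ideals. Each contributes a non-negative amount, and $\cO_F$ occurs when $h$ is small.
\end{proof}

\section{Comparison of gamma factors}\label{S:3}

\subsection{Statement and analytic continuation}

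\begin{thm}\label{T:gamma}
Fix a family and a datum. For every $u$, the integrals $Z(s,u)$ and $Z^\vee(s,u)$ continue meromorphically to $s\in\C$ and satisfy \eqref{FE}. If $n=1$, then $Z(s,u)/L(s,u)$ is entire.
\end{thm}

Together with (L1) and (L2), this proves Theorem B. It also gives $\gamma_{\rm RS}=\gamma_0$ when $n=1$.

Call $(s,u)$ \emph{unitary} if $\Re s=1/2$ and $u$ is purely imaginary. On the convex domain $D\cap D^\vee$ the functions $Z$, $dZ^\vee$, and $\gamma_0$ are holomorphic. A holomorphic function on this domain that vanishes at the unitary points is zero.

\begin{lm}\label{L:tube}
If $dZ^\vee=d\gamma_0Z$ holds at the unitary points, then Theorem \ref{T:gamma} holds for this family and datum.
\end{lm}

\begin{proof}
The functions
$$d(s)c(s)\varepsilon(s,u)\frac{Z(s,u)}{L(s,u)}\quad\text{on }D,\qquad\qquad d(s)\frac{Z^\vee(s,u)}{L^\vee(1-s,u)}\quad\text{on }D^\vee$$
are holomorphic and agree on $D\cap D^\vee$. They glue to a function on the connected tube $D\cup D^\vee$, whose convex hull is the whole space. By Bochner's theorem \cite[Theorem 2.5.10]{Hor}, a holomorphic function on a connected tube extends to the convex hull. Since $c(s)\varepsilon(s,u)$ is entire without zeros, all the assertions follow by fixing $u$.
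\end{proof}

\subsection{Globalization}
Let $\bE/\bF$ be a quadratic extension of number fields. Fix a non-trivial character of $\A_\bF/\bF$ and an element of $\bE^\x$ of trace zero. We use three global results.
\begin{itemize}
\item[(G1)] Let $\sigma$ be an irreducible two-dimensional unitary representation of a global Weil group. Suppose it is induced from a Hecke character, or is a twist of a Galois representation with solvable image. Then there is a cuspidal representation of $\GL_2$ with parameter $\sigma_v$ at every place $v$ \cite[\S\,12]{JL70}, \cite{Lan80,Tun81}.
\item[(G2)] The $L$-function of a representation of a global Weil group is meromorphic and satisfies $L(s)=\varepsilon(s)L^\vee(1-s)$, where $\varepsilon$ is the product of the local $\varepsilon$-factors \cite[\S\,3.5]{Tat79}.
\item[(G3)] Let $\bm\pi$ and, if $n=2$, $\bm\tau$ be cuspidal representations of $\GL_2(\A_\bE)$ and $\GL_2(\A_\bF)$. Let $S$ be a large finite set of places, and choose data at each $v\in S$. Then
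$$L^S(s,\As\bm\pi\otimes\bm\tau)\prod_{v\in S}Z_v(s)\qquad\text{and}\qquad L^S(1-s,\As\bm\pi^\vee\otimes\bm\tau^\vee)\prod_{v\in S}Z^\vee_v(s),$$
defined for $\Re s\gg0$ and $\Re s\ll0$ respectively, continue to the same meromorphic function. This is the unfolded functional equation of the Eisenstein series, and it applies to smooth cusp forms. See \cite{F88}, \cite[\S\,3.7]{BP21}, and \cite{PSR87,Ike89}.
\end{itemize}
Call a place \emph{good} if some datum there has meromorphic integrals, with $Z\ne0$, satisfying \eqref{FE}.

\begin{lm}\label{L:prod}
Let $\bm\pi$ and $\bm\tau$ arise from {\rm(G1)}. Let $\Sigma$ be a finite set of non-split places, and suppose all other places are good. For arbitrary data at $\Sigma$,
$$\prod_{v\in\Sigma}Z^\vee_v(s)=\prod_{v\in\Sigma}\gamma_{0,v}(s)Z_v(s)\qquad(0<\Re s<1).$$
\end{lm}

\begin{proof}
Take $S\supset\Sigma$ large, and at each $v\in S\setminus\Sigma$ choose a datum showing that $v$ is good. The local parameters are unitary, so Lemma \ref{L:conv} applies at $\Sigma$ throughout the strip. By (G2), applied to the tensor induction of the parameter of $\bm\pi$ tensored with that of $\bm\tau$, the partial $L$-functions are meromorphic and
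$$L^S(s,\As\bm\pi\otimes\bm\tau)=L^S(1-s,\As\bm\pi^\vee\otimes\bm\tau^\vee)\prod_{v\in S}\gamma_{\Gal,v}(s).$$
The product formulas for Hecke characters and for Langlands constants give $\prod_{v\in S}c_v(s)=1$. Substitute these into (G3) and cancel the factors at $S\setminus\Sigma$.
\end{proof}

\begin{lm}\label{L:Hecke}
Let $k=\bE$ or $\bF$, and let $\Sigma$ be a non-empty finite set of places of $k$.
\begin{itemize}
\item[(1)] Let $K/k$ be quadratic and $\mathfrak q\notin\Sigma$ a prime of $k$. Consider the unitary Hecke characters of $K$ that are unramified at all finite places not above $\Sigma\cup\{\mathfrak q\}$. Their restrictions to $K_\Sigma^\x$ are dense in its unitary dual.
\item[(2)] Consider the irreducible representations of the Weil group of $k$ that are induced from a unitary Hecke character of a quadratic extension, are sums of two characters at every place, and ramify outside $\Sigma$ only at primes lying over split places of $\bE/\bF$. Their pairs of characters at $\Sigma$ are dense among all pairs of unitary characters of $k_\Sigma^\x$.
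\end{itemize}
\end{lm}

\begin{proof}
(1) Let $C$ be the product of the unit groups at the finite places in question. The map $K_\Sigma^\x\to\A_K^\x/K^\x C$ is injective, because an element of $K^\x$ that equals $1$ above $\mathfrak q$ is $1$. Hence the dual map has dense image.

(2) Let $\mathfrak m$ be a modulus divisible by the real places and by high powers of the primes that are in $\Sigma$ or divide $2$. Take a prime $\mathfrak p\nmid\mathfrak m$ of $k$ above a rational prime that splits completely in $\bE$ and in the ray class field modulo $\mathfrak m$. Then $\mathfrak p=(\beta)$ with $\beta\equiv1\bmod\mathfrak m$. The field $K=k(\sqrt\beta)$ is split at $\Sigma$ and at infinity, and ramified only at $\mathfrak p$.

Take $\mathfrak q\notin\Sigma$ above a rational prime that splits completely in $K\bE$, and induce the characters of (1). At a place that does not split in $K$, the character is unramified and so Galois invariant. The induced representation is therefore reducible at every place. Outside $\Sigma$ it ramifies at most at $\mathfrak p$ and $\mathfrak q$. It is globally irreducible whenever the two characters of $k_\Sigma^\x$ differ, which is an open dense condition.
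\end{proof}

\subsection{Proof of Theorem \ref{T:gamma}}
By Lemma \ref{L:scale}, we may use the local components of the global additive character and trace zero element. If $n=1$, ignore $\bm\tau$ below.

\subsubsection{Principal series}\label{SSS:ps}
Choose number fields $\bE_0/\bF_0$ with completion $E/F$ at a place $v_0$. Let $S_0$ consist of the places other than $v_0$ that are archimedean, even, or ramified in $\bE_0$. By weak approximation there is a quadratic extension $\bF/\bF_0$ that splits at $v_0$ and has the same local algebra as $\bE_0$ at each place of $S_0$. Put $\bE=\bE_0\bF$. The two places $v_1,v_2$ of $\bF$ above $v_0$ both have completion $E/F$. Every other place is split in $\bE$, or is finite, odd, and unramified in $\bE$.

Take $\bm\pi$ and $\bm\tau$ from Lemma \ref{L:Hecke}(2) and (G1), with $\Sigma=\{v_1,v_2\}$. All places outside $\Sigma$ are good: the split ones by (L1) and (L2), and the others by (L3) and Lemma \ref{L:scale}.

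At $v_1$ consider the given family and datum, with integrals $Z_1,Z_1^\vee$. At $v_2$ consider the trivial family and the datum of Lemma \ref{L:centre}, with integrals $Z_2,Z_2^\vee$. The unramified unitary twists of the members with imaginary $u$ fill out an open set of tuples of unitary characters. Such twists amount to imaginary shifts of $s$, separately at $v_1$ and at $v_2$. So Lemmas \ref{L:prod} and \ref{L:Hecke}(2) give
$$Z_1^\vee(s,u)\,Z_2^\vee(s',u')=\gamma_{0,1}(s,u)Z_1(s,u)\cdot\gamma_{0,2}(s',u')Z_2(s',u')$$
for a dense set of pairs of unitary points $(s,u)$, $(s',u')$. After the denominators $d$ are cleared, continuity extends this to all such pairs. It is therefore an identity of meromorphic functions of two independent variables, each in its domain $D\cap D^\vee$.

Now put $(s',u')=(1/2,0)$. By Lemma \ref{L:centre} the factors at $v_2$ are equal and non-zero. Cancelling them leaves $Z_1^\vee=\gamma_{0,1}Z_1$, and Lemma \ref{L:tube} finishes this case.

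\subsubsection{Supercuspidal representations}
We will construct $\bE/\bF$, with completion $E/F$ at $v_0$ and split at infinity, and $\bm\pi$ as in (G1), such that $\bm\pi_{v_0}$ is an unramified twist of $\pi_0$. We will also arrange that the theorem is already known for $\bm\pi_v$ at each non-split $v\ne v_0$. This suffices. Indeed, take $\bm\tau$ from Lemma \ref{L:Hecke}(2) with $\Sigma=\{v_0\}$. Every $v\neq v_0$ is then good, by (L1) and (L2). So Lemma \ref{L:prod} gives \eqref{FE} at a dense set of unitary points, and we conclude by continuity and Lemma \ref{L:tube}.

Suppose first that $\phi_{\pi_0}$ is induced from a character $\theta$ of a quadratic extension of $E$. This is always so in odd residue characteristic \cite[\S\,34]{BH06}. Choose any $\bE/\bF$ as above, a quadratic extension $K/\bE$ with the required completion at $v_0$, and a prime $\mathfrak q$ split in $K$. Lemma \ref{L:Hecke}(1) gives a Hecke character of $K$ whose component at $v_0$ is an unramified twist of $\theta$, and which is unramified away from $v_0$ and $\mathfrak q$. Its induction is reducible at every finite place other than $v_0$. At those places \S\,\ref{SSS:ps} applies.

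In the remaining case the residue characteristic is $2$, and the projective image of $\phi_{\pi_0}$ lies in $S_4\subset{\rm PGL}_2(\C)$ \cite[\S\,42]{BH06}. By Krasner's lemma we may choose $\bF$ with $v_0$ as its only even place. The homomorphism $\Gal(\overline E/E)\to S_4$ is the action on the roots of a separable quartic polynomial. Approximating this polynomial over $\bE$ extends the homomorphism to $\Gal(\overline\bE/\bE)$. By Tate's theorem \cite[\S\,6]{Ser77}, the extension lifts to a representation in $\GL_2(\C)$, which has solvable image.

At $v_0$ this lift is $\phi_{\pi_0}$ twisted by a unitary character of $E^\x$. That character extends to a unitary Hecke character, since $E^\x$ is closed in the idele class group. Twist it away and apply (G1). All other finite places are odd, so the previous cases apply to them. \qed

\section{Asai local factors for the non-archimedean case}\label{S:4}

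Let $n=1$ and let $F$ be non-archimedean. Since $\gamma_{\rm RS}=\gamma_0$, Theorem A will follow once we show that
$$R_\pi(s)=L_{\rm RS}(s,\As\pi)/L_\Gal(s,\As\pi)$$
equals $1$. After a twist, $\omega_\pi$ is unitary. We claim that $R_\pi$ has no zeros or poles off the line $\Re s=0$.

The Tate integral in \eqref{E:Iw} has its poles on this line. Conversely, $\zeta(s,W)$ is a non-zero multiple of $Z(s)$ when $\Phi$ is the characteristic function of a small ball around $(0,1)$. So off the line, $L_{\rm RS}$ has the same poles, with the same orders, as the collection of all $\zeta(s,W)$. These poles are read off from the germs at $y=0$ of the Kirillov functions $W(\ba(y))$ \cite[\S\,3]{JL70}.
\begin{itemize}
\item Let $\pi=\Ind(\mu,\nu)$. The germs are spanned by $|y|_E^{1/2}\mu(y)$ and $|y|_E^{1/2}\nu(y)$, with a logarithm if $\mu=\nu$. Off the line we get the poles of $L(s,\mu|_{F^\x})L(s,\nu|_{F^\x})$. These are simple, since $\mu\nu$ is unitary. The remaining factor of $L_\Gal$ is $L(s,\mu\nu^\sigma)$, where $\sigma$ generates $\Gal(E/F)$, and $\mu\nu^\sigma$ is unitary.
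\item Let $\pi$ be the Steinberg representation twisted by the unitary character $\chi$. The germs are the multiples of $|y|_E\chi(y)$, which give the poles of $L(s+1,\chi|_{F^\x})$. Here $L_\Gal=L(s+1,\chi|_{F^\x})L(s,\chi|_{F^\x}\omega_{E/F})$.
\item Let $\pi$ be supercuspidal. The germs vanish, and $\As\phi_\pi$ is a unitary representation of the Weil group.
\end{itemize}
This proves the claim. Likewise $R_{\pi^\vee}(1-s)$ has no zeros or poles off $\Re s=1$. By the equality of gamma factors, $R_\pi(s)/R_{\pi^\vee}(1-s)$ is a monomial in $q^{-s}$. The two lines are disjoint, so $R_\pi$ has no zeros or poles at all. It is a quotient of polynomials in $q^{-s}$ with constant term $1$, and hence $R_\pi=1$. \qed

\section{Asai local factors for the archimedean case}\label{S:5}

\subsection{Main result for the archimedean case}
Let $n=1$, $E/F=\C/\R$, and $\psi(x)=e^{2\pi iax}$. Then $\pi=\Ind(\mu,\nu)$ is irreducible, with
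$$\mu(z)=|z|_\C^{\lambda_1}(z/|z|)^{n_1},\qquad\nu(z)=|z|_\C^{\lambda_2}(z/|z|)^{n_2},$$
where $|z|$ is the usual modulus. We may assume $n_0=n_1-n_2\geq0$. Let $\epsilon_j\in\{0,1\}$ have the parity of $n_j$, and put $\lambda=\lambda_1+\lambda_2$. The Galois $L$-factor is
$$L(s)=\zeta_\R(s+2\lambda_1+\epsilon_1)\,\zeta_\R(s+2\lambda_2+\epsilon_2)\,\zeta_\C(s+\lambda+n_0/2).$$
Call a datum \emph{algebraic} if $W$ is ${\rm U}(2)$-finite and $\Phi$ is a polynomial times $e^{-\pi|a|(x^2+y^2)}$. The following is \cite[Theorem 3.1]{CCI}. It says that $L(s)$ is the greatest common divisor of the zeta integrals and that $\varepsilon_{\rm RS}=c(s)\varepsilon_\Gal$.

\begin{thm}\label{T:arch}\noindent
\begin{itemize}
\item[(1)] For every datum, $Z(s)$ converges absolutely for $\Re s>-2\min_j\Re\lambda_j$, and $Z(s)/L(s)$ extends to an entire function. If $P$ is a polynomial and $PL$ is holomorphic on a closed vertical strip, then $PZ$ is bounded there. For an algebraic datum, $Z(s)\in|a|^{-2s}|\xi|_\C^{-s/2}L(s)\,\C[s]$.
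\item[(2)] For every datum,
$$\frac{Z^\vee(s)}{L_\Gal(1-s,\As\pi^\vee)}=c(s)\,\varepsilon_\Gal(s,\As\pi,\psi)\frac{Z(s)}{L(s)}.$$
\item[(3)] There is an algebraic datum with $Z(s)=|a|^{-2s}|\xi|_\C^{-s/2}L(s)$.
\end{itemize}
\end{thm}

\subsection{Proof of Theorem \ref{T:arch}}
Lemma \ref{L:conv} and Theorem \ref{T:gamma} give (2) and the first sentence of (1). For the rest we may take $a=1$ and $\xi=i$. Indeed, for general $a$ and $\xi=bi$ we replace $W$ by $W(\ba(ab)\,\cdot)$ and $\Phi$ by $\Phi(|a|^{1/2}\,\cdot)$. This multiplies $Z$ by a constant times $|a|^{-2s}|b|^{-s}$. Below, $\sim$ means equality up to a non-zero constant.

\subsubsection{Reduction to Tate integrals}
Insert \eqref{E:W} into $\zeta(s,W_\Psi)$ and substitute $t=e^{i\theta}/x_2$, $y=x_1x_2$. We obtain
\begin{equation}\label{E:Tate}
\zeta(s,W_\Psi)\sim\iint_{\R^\x\x\R^\x}\Psi^\flat(x_1,x_2)\,\mu(x_1)\nu(x_2)|x_1x_2|^s\,d^\x x_1\,d^\x x_2,
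\end{equation}
where $\Psi^\flat(x_1,x_2)=\int_0^{2\pi}\Psi(x_1e^{i\theta},x_2e^{-i\theta})e^{in_0\theta}d\theta$ is a Schwartz function.

By \eqref{E:Iw}, $Z(s)$ is thus an integral over $\SO(2)$ of Tate integrals of a bounded set of Schwartz functions. Integration by parts shows that it decreases rapidly as $|{\rm Im}\,s|\to\infty$ in vertical strips. Since $Z/L$ is entire, the boundedness in (1) follows.

For an algebraic datum, $\Psi$ is a polynomial times $\Psi_0=e^{-2\pi(|z|^2+|w|^2)}$. Then $Z(s)$ is a finite linear combination of the functions
$$(2\pi)^{-s}\,\Gamma\Big(\frac{s+2\lambda_1+j_1}2\Big)\Gamma\Big(\frac{s+2\lambda_2+j_2}2\Big)\cdot\pi^{-s}\,\Gamma\Big(s+\lambda+\frac{j_0}2\Big),\qquad j_\ell\equiv n_\ell\bmod2.$$
So $Z/L$ is rational. Being entire, it is a polynomial. This proves (1).

\subsubsection{The test vector}
Put $p=z-i\bar w$ and $q=z+i\bar w$. Then $\tr_{\C/\R}(izw)=(|p|^2-|q|^2)/2$ and $\Psi_0=e^{-\pi(|p|^2+|q|^2)}$. The restriction of $r$ to $\SL_2(\R)$ is therefore the product of the Weil representations of a positive and a negative definite plane. Let $P,Q$ be homogeneous harmonic polynomials. By Hecke's identity, $P(p)Q(q)\Psi_0$ has $\SO(2)$-weight $\deg P-\deg Q$. At the point $(x_1e^{i\theta},x_2e^{-i\theta})$ we have
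$$p=e^{i\theta}(x_1-ix_2),\qquad q=e^{i\theta}(x_1+ix_2).$$
Put $m=\epsilon_1+\epsilon_2$, so that $m\equiv n_0\bmod 2$.

Suppose $m\le n_0$. Take $\Psi=\bar p^{\,(n_0+m)/2}\bar q^{\,(n_0-m)/2}\Psi_0$, which has weight $m$. Take $\Phi=(x\pm iy)^me^{-\pi(x^2+y^2)}$, with the sign giving weight $-m$. The integrand of \eqref{E:Iw} is then constant on $\SO(2)$. In polar coordinates $x_1+ix_2=te^{i\alpha}$ we have $\Psi^\flat\sim t^{n_0}e^{im\alpha}e^{-2\pi t^2}$. Hence
$$Z(s)\sim\left(\int_0^\infty t^{2s+2\lambda+n_0}e^{-2\pi t^2}d^\x t\right)\Theta(s)\left(\int_0^\infty t^{2s+2\lambda+m}e^{-\pi t^2}d^\x t\right),$$
where $\Theta(s)=\int_0^{2\pi}e^{im\alpha}\mu(\cos\alpha)\nu(\sin\alpha)|\cos\alpha\sin\alpha|^{s-1}d\alpha$ and the last factor comes from $\Phi$.

The first factor is $\sim\zeta_\C(s+\lambda+n_0/2)$. Combine $\Theta$ with the \emph{last} factor and return to Cartesian coordinates. The result is
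$$\iint(x_1+ix_2)^me^{-\pi(x_1^2+x_2^2)}\mu(x_1)\nu(x_2)|x_1x_2|^s\,d^\x x_1\,d^\x x_2.$$
By parity, only the monomial $x_1^{\epsilon_1}x_2^{\epsilon_2}$ of $(x_1+ix_2)^m$ contributes. So this is $\sim\zeta_\R(s+2\lambda_1+\epsilon_1)\zeta_\R(s+2\lambda_2+\epsilon_2)$, and $Z\sim L$.

The only other case is $n_0=0$, $m=2$. Take $\Psi=(p\bar q-\bar pq)\Psi_0$ and $\Phi=e^{-\pi(x^2+y^2)}$, both of weight $0$. Then $\Psi^\flat\sim x_1x_2e^{-2\pi(x_1^2+x_2^2)}$, and \eqref{E:Iw} and \eqref{E:Tate} give
$$Z(s)\sim2^{-s}\zeta_\R(s+2\lambda_1+1)\zeta_\R(s+2\lambda_2+1)\cdot\pi^{-s}\Gamma(s+\lambda)\sim L(s).$$
Rescaling $W$ proves (3), and the proof of Theorem A is complete. \qed

\end{document}
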